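\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{{\cal F}}
\newcommand{\re}{\operatorname{Re}}

\title{The Urn of Diaconis on an Arbitrary Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{SUMMARY}\end{center}
The convergence theorem of Siegmund and Yakir for urns with a contracting
fixed point is shown to hold for any rate of growth, any number of fixed
points, and a weaker boundary condition, which is sharp. For Diaconis'
multiplication urn the set of labels need not be finite. The urn obeys a mean
ergodic theorem for arbitrary contractions of a Hilbert space, and a pointwise
ergodic theorem in $L\log L$ for every finitely generated group. In particular
Diaconis' conjecture holds on every compact metrizable group.

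\section{Introduction}
Siegmund and Yakir (2005) proved a convergence theorem for urns with finitely
many labels and applied it to a conjecture of Diaconis. Here are three
problems that their theorem does not reach.

\medskip\noindent
EXAMPLE 1. The balls in an urn carry elements of a group $G$. We repeatedly
sample two labels with replacement and insert a ball that carries their
product. Diaconis conjectured that if $G$ is finite and the initial labels
generate it, then the empirical distribution $p_n$ of the labels becomes
uniform. This was proved by Siegmund and Yakir and, independently, by Abrams,
Landau, Landau, Pommersheim and Zaslow (2007). Yang, Hu and Bai (2024) allowed
a random number of draws and obtained a central limit theorem, for finite
Abelian groups. What happens if $G$ is locally compact? There may now be a
continuum of subgroups near which the urn could be trapped, and there may be
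no uniform distribution. We shall see that $p_n$ tends to Haar measure when
the initial labels generate a relatively compact subgroup, and otherwise
disperses. This holds however many balls are inserted at each step.

\medskip\noindent
EXAMPLE 2. Let a finitely generated group, amenable or not, act on a
probability space by measure-preserving maps. Let $X_1,X_2,\ldots$ be the
labels of Diaconis' urn, started from a set of generators. Do the averages
$n^{-1}\sum_{i\le n}f(X_iy)$ behave like the averages in the theorems of
von Neumann and Birkhoff?

\medskip\noindent
EXAMPLE 3. In the genetic model of Siegmund and Yakir, give the genotypes AA,
Aa, aa the fitnesses $1+\sigma,1,1$, where $\sigma>0$. The favored allele is
recessive, so its advantage vanishes to first order when it is rare. Must its
frequency tend to one, whatever the growth of the population?

\medskip
Theorem 2 strengthens the general theorem of Siegmund and Yakir and settles
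Example 3. Theorems 3 and 4, which are the main results, deal with Examples 1
and 2. We know of no earlier equidistribution or ergodic theorem for this urn
on infinite groups.

\section{Convergence to a fixed point}
Let $T$ map the probability distributions on a set $G$ of labels to
themselves. Fix a distribution $p_0$ and an integer $k_0\geq1$. Let
$k_0<k_1<\cdots$ be random integers, and put
\[
k_np_n=k_0p_0+\sum_{k_0<i\le k_n}\delta_{X_i}.
\]
The filtration $\F_n$ contains the history through step $n$ and also
$k_{n+1}$. Given $\F_n$, the labels $X_i$, $k_n<i\le k_{n+1}$, are independent
with law $T(p_n)$. Write $\pi_n=1-k_n/k_{n+1}$ and $\gamma_n=\pi_n/k_{n+1}$.
Since $\prod(1-\pi_n)=0$, we have $\sum\pi_n=\infty$. Also
\begin{equation}\label{gam}
\gamma_n\le\frac1{k_n}-\frac1{k_{n+1}},\qquad
\sum_{j\ge n}\gamma_j\le\min\Big(\frac1{k_n},\frac2{k_{n+1}}\Big).
\end{equation}
Like Siegmund and Yakir, we use the following result of Robbins and Siegmund
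(1971).

\begin{theorem}
If $Z_n,\xi_n,\zeta_n\ge0$ are adapted, $\sum\xi_n<\infty$ almost surely, and
$\E(Z_{n+1}|\F_n)\le Z_n+\xi_n-\zeta_n$, then almost surely $Z_n$ has a finite
limit and $\sum\zeta_n<\infty$.
\end{theorem}

In the rest of this section $G$ is finite, the norm is Euclidean, and $Q$ is
the set of fixed points of $T$. We make two assumptions.
\begin{description}
\item[A1:] $T$ is continuous, and some distribution $q_0$ satisfies
$\|T(p)-q_0\|\le\|p-q_0\|$ for all $p$. Either equality holds only on $Q$, or
$\sup k_{n+1}/k_n<\infty$ almost surely.
\item[A2:] For $q\in Q\setminus\{q_0\}$, let $c_q$ be the indicator of the
complement of the support of $q$. Then $\langle c_q,p_0\rangle>0$, and
$\langle c_q,T(p)\rangle\ge\langle c_q,p\rangle$ for all $p$ near $q$.
\end{description}
Siegmund and Yakir require that $Q$ be finite, that both alternatives in A1
hold, that $k_{n+1}/k_n-1$ stay below the least distance between fixed points,
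and that
$\liminf_{p\to q}\langle c_q,T(p)\rangle/\langle c_q,p\rangle>1$.
They use continuity tacitly, and we show below that it is needed.

\begin{theorem}
If A1 and A2 hold, then $p_n\to q_0$ almost surely.
\end{theorem}
\noindent PROOF. We follow their plan: (a) locate the limit points, and
(b) exclude the boundary.

(a) Write $p_{n+1}=(1-\pi_n)p_n+\pi_nT(p_n)+e_n$. The $e_n$ are martingale
differences with $\E(\|e_n\|^2|\F_n)\le\gamma_n$, so $\sum e_n$ converges. For
$Z_n=\|p_n-q_0\|^2$,
\begin{align*}
\E(Z_{n+1}|\F_n)\le Z_n+\gamma_n&-\pi_n\big(Z_n-\|T(p_n)-q_0\|^2\big)\\
&-\pi_n(1-\pi_n)\|T(p_n)-p_n\|^2 .
\end{align*}
By Theorem 1 and either alternative in A1, $Z_n$ converges and
$\sum\pi_nV(p_n)<\infty$ for a continuous $V\ge0$ whose zero set is $Q$.

Suppose that a limit point lies outside $Q$. Take a ball around it on which
$V$ is bounded away from zero. The sum of $\pi_n$ over visits to this ball is
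finite. As $\sum e_n$ converges, the process cannot leave the ball after a
sufficiently late visit close to its center. This contradicts
$\sum\pi_n=\infty$. Thus the set $\Lambda$ of limit points lies in $Q$, and
$T(p_n)-p_n\to0$.

(b) If $p_n\not\to q_0$, then $q_0\notin\Lambda$, because $Z_n$ converges.
Choose $q\in\Lambda$ with minimal support. Put $c=c_q$,
$s_n=\langle c,p_n\rangle$ and $t_n=\langle c,T(p_n)\rangle$. For some
$\delta>0$ we eventually have $t_n\ge\min(s_n,\delta)$. Otherwise, along a
subsequence, $t_n<s_n$, $t_n\to0$ and $p_n\to q'\in\Lambda$. Then
$\langle c,q'\rangle=0$, so $c_{q'}=c$ by minimality, and A2 fails at $q'$.

For large $n$ the numbers $y_n=\min(s_n,\delta)$ therefore satisfy
$y_{n+1}\ge\min(y_n+\langle c,e_n\rangle,\delta)$. By induction,
\[
y_N\ge y_n+\min_{n\le i\le N}\sum_{l=i}^{N-1}\langle c,e_l\rangle
\qquad(N\ge n).
\]
Hence $\limsup y_n\le\liminf y_n=0$. It remains to show, for each fixed $c$
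with $\langle c,p_0\rangle>0$ and each $N$, that the event
$D=\{s_n\to0,\ t_n\ge s_n\mbox{ for all }n\ge N\}$ is null.

Let $\theta_n=(\epsilon+1/k_n)^{-1}$ with $\epsilon>0$, and let
$x=\theta_{n+1}/k_{n+1}$. When $t_n\ge s_n$, the binomial Laplace transform
and the inequality $1-e^{-x}\ge x/(1+x)$ give
\[
-\log\E(e^{-\theta_{n+1}s_{n+1}}|\F_n)
\ge\theta_{n+1}s_n\Big(1-\pi_n+\frac{\pi_n}{1+x}\Big)
\ge\frac{\theta_{n+1}s_n}{1+\pi_nx}\ge\theta_ns_n ,
\]
the last step by (\ref{gam}). So for $n\ge N$ the process
$e^{-\theta_js_j}I\{t_i\ge s_i\mbox{ for }n\le i<j\}$, $j\ge n$, is a
supermartingale. It tends to one on $D$. Letting $\epsilon\to0$ we get
$\p(D|\F_n)\le e^{-k_ns_n}\le e^{-k_0s_0}<1$. By L\'evy's zero-one law,
$\p(D)=0$. \qed

\medskip
The alternatives in A1 cannot both be dropped. If $T$ exchanges two labels,
then $\E p_{n+1}-q_0=(1-2\pi_n)(\E p_n-q_0)$ for nonrandom $k_n$. Convergence
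fails when $k_n=4^{n^2}$ and $p_0\ne q_0$.

Nor can the inequality in A2 be relaxed by a factor
$1-\omega(\langle c_q,p\rangle)$, however small the continuous function
$\omega$, if $\omega(0)=0$ and $0<\omega<1$ elsewhere. Take an irrational
$a\in(0,1)$ and three labels. Let $T$ change the last two coordinates by
\[
(x,y)\mapsto\big(x[1-(x-a)^2],\ y[1-\omega(y)]\big).
\]
The fixed points are $q_0=(1,0,0)$ and $q=(1-a,a,0)$, and the first
alternative in A1 holds. Start with one ball of each label and add one ball at
a time. Pemantle (1991) showed that if the urn function of a two-color urn is
smooth, maps $(0,1)$ into itself, and touches the diagonal at an isolated
interior point without crossing it, then that point is the limit with positive
probability. So the second coordinate tends to $a$ with positive probability.
Redefining $T(q)=q_0$ leaves $q_0$ as the only fixed point and does not change
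the process, whose coordinates are rational. Thus continuity is needed too.

\section{Convergence to a projection}
Now let $G$ be the semigroup of all linear operators of norm at most one on a
separable complex Hilbert space, with the strong operator topology. Let $p_0$
be any Borel probability on $G$. Each new label is the product of two
independent draws from $p_n$, and the draws are recorded in $\F_{n+1}$. The
sequence $k_n$ is unrestricted. Put
\[
A_n=\int x\,p_n(dx),\qquad \varphi_n(z)=z(1-\pi_n+\pi_nz),\qquad
B_n=\varphi_n(A_n),
\]
so that $B_n=\E(A_{n+1}|\F_n)$.

\begin{theorem}
Let $P$ be the orthogonal projection onto the vectors fixed by every operator
in the support of $p_0$. Almost surely, $\|A_nv-Pv\|\to0$ for all $v$.
\end{theorem}

We use the inequality of von Neumann (1951): if $\|A\|\le1$ and $\psi$ is
rational with no poles in the closed unit disc, then
$\|\psi(A)\|\le\sup_{|z|\le1}|\psi(z)|$. For $m\ge0$ let
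$R_m(A)=[I+m(I-A)]^{-1}$. This is the generating function of a geometric law
of mean $m$, evaluated at $A$. If $u=R_m(A_n)v$ or $u=R_m(A_n^*)v$, then
$\|u\|^2+m\re\langle u-A_nu,u\rangle=\re\langle v,u\rangle$. Every contraction
$x$ satisfies $\|xu-u\|^2\le2\re\langle u-xu,u\rangle$, so
\begin{equation}\label{energy}
\|u\|^2+\frac m2\int\|xu-u\|^2p_n(dx)\le\re\langle v,u\rangle\le\|v\|^2 .
\end{equation}
The key estimate is that one step of sampling affects a product of $m$ labels
by an amount that is only linear in $m$, in any dimension.

\begin{lemma}
Let $v$ be a unit vector and $\psi$ a probability generating function with
mean $m$, both $\F_n$-measurable. Then $\Delta=\psi(A_{n+1})v-\psi(B_n)v$
satisfies $\E(\|\Delta\|^2|\F_n)\le2\gamma_nm$ and
$\|\E(\Delta|\F_n)\|\le2\gamma_nm$. Consequently
\begin{equation}\label{step}
\E\big(\|\psi(A_{n+1})v\|^2\,|\,\F_n\big)\le\|\psi(B_n)v\|^2+6\gamma_nm .
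\end{equation}
\end{lemma}
\noindent PROOF. By convexity we may take $\psi(z)=z^m$. Condition on $\F_n$
and write $A=A_n$, $A'=A_{n+1}$, $B=B_n$ and $D=A'-B$. Put
$\delta(u)=\|u\|^2-\|Au\|^2$. The new labels are independent contractions with
mean $A^2$, so
\[
\E\|Du\|^2\le\gamma_n(\|u\|^2-\|A^2u\|^2)=\gamma_n[\delta(u)+\delta(Au)].
\]
Since $\|Bu\|\le\|Au\|$, telescoping gives
$\sum_{b\ge0}\delta(B^bu)\le\|u\|^2$. As $A$ and $B$ commute,
$\sum_b\E\|DB^bv\|^2\le2\gamma_n$. Thus $S=\sum_{b<m}\|DB^bv\|$ has
$\E S^2\le2\gamma_nm$. The same bound holds for
$S'=\sum_{a<m}\|D^*B^{*a}w\|$, for any unit vector $w$. Now
\begin{align*}
A'^m-B^m&=\sum_{b<m}A'^{\,m-1-b}DB^b\\
&=\sum_{b<m}B^{m-1-b}DB^b+\sum_{a+b\le m-2}B^aDA'^{\,m-2-a-b}DB^b .
\end{align*}
The first line gives $\|\Delta\|\le S$. In the second line the first sum has
mean zero, so $|\E\langle\Delta,w\rangle|\le\E SS'\le2\gamma_nm$. \qed

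\medskip\noindent
PROOF OF THEOREM 3. Almost surely every label fixes the range of $P$. By
separability it suffices to treat one unit vector $v$ with $Pv=0$. By
(\ref{step}) and Theorem 1, $\|A_nv\|^2$ converges to some $Z$. We bound $Z$
(a) by a power of $A_n$ and then (b) by a resolvent of $A_n$. Finally (c) we
show that the resolvent bound tends to zero.

(a) We claim that for every $\F_n$-measurable integer $a\ge1$,
\begin{equation}\label{power}
\E(Z|\F_n)\le\|A_n^av\|^2+13\sqrt{a/k_n}.
\end{equation}
Let $N_\theta$ be an auxiliary variable with $\p(N_\theta>t)=e^{-\theta t}$
for $t=0,1,\ldots$, and let
$\Phi_\theta(A)=\sum_i\p(N_\theta=i)\|A^iv\|^2$. We first check that
\begin{equation}\label{geom}
\Phi_{(1+\pi)\theta}\big((1-\pi)A+\pi A^2\big)\le\Phi_\theta(A).
\end{equation}
Let $W_i$ be an independent random walk from zero whose steps are 1 or 2, with
probabilities $1-\pi$ and $\pi$. By convexity the left side is at most
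$\E\|A^{W_N}v\|^2$, where $N=N_{(1+\pi)\theta}$. The probability $r_l$ that the
walk visits $l$ satisfies $r_0=1$ and $r_l=1-\pi r_{l-1}$. Summing, we see that
the number $\nu_t$ of visits to $\{1,\ldots,t\}$ has $\E\nu_t\le t/(1+\pi)$. By
Jensen's inequality,
$\p(W_N>t)=\E e^{-(1+\pi)\theta\nu_t}\ge e^{-\theta t}$. Since $\|A^iv\|$ is
non-increasing in $i$, (\ref{geom}) follows.

Put $\theta_n=(ak_n)^{-1/2}$ and $\theta_{j+1}=(1+\pi_j)\theta_j$ for $j\ge n$.
Each $N_{\theta_j}$ has mean at most $2/\theta_n$. By (\ref{gam}), (\ref{step})
and (\ref{geom}), $\Phi_{\theta_j}(A_j)+12/(\theta_nk_j)$ is a supermartingale.
Its limit is $Z$, because $\theta_j\to\infty$. As
$\Phi_{\theta_n}(A_n)\le\|A_n^av\|^2+a\theta_n$, this proves (\ref{power}).

(b) Fix $0<\eta<1$ and $n\ge2000$. We claim that
\begin{equation}\label{res}
\E(Z|\F_n)\le\|R_{\eta k_n}(A_n)v\|^2+6\big(\eta+18k_n^{-1/2}\big).
\end{equation}
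Call step $j$ large if $\pi_j>1/2$. Starting from $m_n=\eta k_n$ and $a_n=4$,
define
\begin{gather*}
m_{j+1}=\frac{m_j}{1+\pi_j/2},\qquad
a_{j+1}=a_j+\big\lceil k_{j+1}k_j^{-1/2}\big\rceil I\{j\mbox{ is large}\},\\
\psi_j(z)=\frac{z^{a_j}}{1+m_j(1-z)} .
\end{gather*}
The increase in $a_j$ offsets the fact that a large step nearly squares $z$,
and so carries $-1$ close to $1$. We show that
\begin{equation}\label{dom}
|\psi_{j+1}(\varphi_j(z))|\le|\psi_j(z)|\qquad(|z|\le1).
\end{equation}
Write $\pi=\pi_j$, $x=\re z$ and $\kappa=(1+\pi x)/(1+\pi/2)$. The real part
and the modulus of $1-\varphi_j(z)=(1-z)(1+\pi z)$ are at least $1+\pi x$ times
those of $1-z$. Therefore
\[
|1+m_{j+1}(1-\varphi_j(z))|\ge|1+\kappa m_j(1-z)|.
\]
If $x\ge1/2$, then $\kappa\ge1$ and (\ref{dom}) follows. For $x<1/2$ we use
$|1-\pi+\pi z|^2\le1-2\pi(1-\pi)(1-x)$. The left side of (\ref{dom}) is then at
most the right side multiplied by
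\[
\min(\kappa^{-1},1+2m_j)\exp[-a_{j+1}\pi(1-\pi)(1-x)].
\]
If $\pi\le1/2$, then $\kappa^{-1}\le1+2\pi(1-x)$ and $a_{j+1}(1-\pi)\ge2$, so
this factor is at most one. If $\pi>1/2$, it is at most
$(1+2k_j)\exp(-\sqrt{k_j}/4)<1$, since $k_j\ge2000$. This proves (\ref{dom}).

Apply von Neumann's inequality to $(\psi_{j+1}\circ\varphi_j)/\psi_j$. It gives
$\|\psi_{j+1}(B_j)v\|\le\|\psi_j(A_j)v\|$, so we may iterate (\ref{step}). The
urn more than doubles at a large step, and hence by (\ref{gam})
\[
\sum_{j\ge n}\gamma_j(a_{j+1}+m_{j+1})
\le\eta+\frac4{k_n}+\sum_{i\ge n,\ i\ {\rm large}}4k_i^{-1/2}
\le\eta+18k_n^{-1/2}.
\]
Thus $\E(\|\psi_j(A_j)v\|^2|\F_n)$ is at most the right side of (\ref{res}) for
all $j\ge n$. Now $m_j\to0$, and $a_j/k_j\to0$ by dominated convergence in the
sum over large steps. Also $\E(Z|\F_j)\to Z$. So (\ref{power}) gives
$Z\le\liminf\|A_j^{a_j}v\|^2=\liminf\|\psi_j(A_j)v\|^2$, and Fatou's lemma
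proves (\ref{res}).

(c) Let $U$ belong to a countable base of $G$, with $p_0(U)>0$, and let
$r\ge k_0$. Consider new balls whose first factor lies in $U$ and whose second
factor is some $X_j$ with $j>r$. Once $k_n\ge2r$, step $n$ produces such a ball
with conditional probability at least $1-\exp[-p_0(U)\pi_n/2]$. By the
conditional Borel--Cantelli lemma there are infinitely many of them. So almost
surely every $x$ in the support of $p_0$ admits relations
\begin{equation}\label{rel}
X_{i_l}=x_lX_{j_l},\qquad x_l\to x,\quad i_l\to\infty,\quad j_l\to\infty .
\end{equation}
Fix such a realization, and let $u$ be a weak limit point of
$u_n=R_{\eta k_n}(A_n)v$. By (\ref{energy}) and weak lower semicontinuity,
$\sum_i\|X_iu-u\|^2\le2/\eta$. Hence $X_iu\to u$, and (\ref{rel}) gives $xu=u$.
Therefore $u=Pu$ and $\langle v,u\rangle=0$. As this holds for every weak limit
point, $\|u_n\|^2\le\re\langle v,u_n\rangle\to0$. Now (\ref{res}) gives
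$Z\le6\eta$, and $\eta$ was arbitrary. \qed

\section{Convergence almost everywhere}
In this section the urn is Diaconis' original one, indexed by the number of
balls, so that $k_n=n$. The labels $X_1,\ldots,X_r$ generate a group. For $i>r$
we have $X_i=X_{I_i}X_{J_i}$, where the indices are independent and uniform on
$\{1,\ldots,i-1\}$. The group acts on a standard probability space
$(\Omega,\mu)$ and preserves $\mu$. The unitary operators $U_if=f\circ X_i$ on
$L^2(\mu)$ form an urn of the kind just studied, with
$A_n=n^{-1}\sum_{i\le n}U_i$. Here $P$ is conditional expectation given the
invariant sets.

\begin{theorem}
If $\int|f|\log(2+|f|)\,d\mu<\infty$, then almost surely
\[
\frac1n\sum_{i=1}^nf(X_iy)\to Pf(y)\quad\mbox{for $\mu$-almost every }y .
\]
\end{theorem}

We need two lemmas. The first says that the urn with $n$ balls predicts the
average over $N$ balls as long as $N$ is small compared with $n^2$.

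\begin{lemma}
If $N\ge n\ge\max(r,2)$ and $v$ is $\F_n$-measurable, then
\[
\E\big(\|A_Nv-R_{N/n-1}(A_n)A_nv\|_2\,\big|\,\F_n\big)
\le5\frac{\sqrt N}{n}\|v\|_2 .
\]
\end{lemma}
\noindent PROOF. We may assume that $N\le n^2$ and $\|v\|_2=1$. For
$n\le l\le N$ let $g_l(z)=z/[z+(N/l)(1-z)]$, a generating function with mean
$N/l$. The vector to be estimated is $g_N(A_N)v-g_n(A_n)v$. Since
$\varphi_l(z)=z(l+z)/(l+1)$, direct calculation gives
\[
g_{l+1}\circ\varphi_l-g_l
=(g_{l+1}\circ\varphi_l)(1-g_l)\frac{z}{(l+1)(l+z)} .
\]
Hence $\|g_{l+1}(B_l)-g_l(A_l)\|\le2/(l^2-1)$, and these errors sum to at most
$3/n$. Apply Lemma 1 to the differences $g_{l+1}(A_{l+1})v-g_{l+1}(B_l)v$. The
norms of their conditional means sum to at most
$\sum_{l\ge n}2N(l+1)^{-3}\le N/n^2$, and so do their conditional variances.
The total error is at most $3/n+N/n^2+\sqrt N/n$. \qed

\medskip
Call a positive operator $A$ on $L^1(\mu)$ Markov if it preserves constants and
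integrals. Hopf's maximal inequality (see Krengel (1985)) states that
$\mu\{\sup_nn^{-1}\sum_{i<n}A^iw\ge\epsilon\}\le\|w\|_1/\epsilon$ for $w\ge0$.
The same bound holds for $\sup_mR_m(A)w$, since $R_m(A)$ is a mixture of these
averages. Suprema over $m$ are taken over rationals. Let
$d(s,t)=|\arctan s-\arctan t|$.

\begin{lemma}
Let $K_j$ be Markov operators, let $h_j\in L^1(\mu)$ be real, and put
$u_j=R_{M_j}(K_j)h_j$. If $\sum\|h_{j+1}-u_j\|_1<\infty$, then for every
$\epsilon>0$
\[
\sum_j\mu\Big\{\sup_{0\le m\le M_j}d\big(R_m(K_j)h_j,u_j\big)>\epsilon\Big\}
<\infty .
\]
\end{lemma}
\noindent PROOF. Omit the index $j$, write $R_m=R_m(K)$, and fix
$\lambda<\lambda'$. Put $b=(u-\lambda)_+$, $w=\min(u,\lambda)$ and
\[
h'=w+M(I-K)w=h-b-M(I-K)b .
\]
Where $u>\lambda$ we have $h'\ge\lambda$, and elsewhere $h'=h+MKb$. In both
cases
\begin{equation}\label{kato}
(h'-\lambda)_+\le(h-\lambda)_+-b-M(I-K)b .
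\end{equation}
For $0<m\le M$, the function $R_m(h-h')=R_mb+(M/m)(b-R_mb)$ is non-positive
where $b=0$. So is $h-h'$. Thus $R_mh\le\lambda+R_m(h'-\lambda)_+$ on
$\{u\le\lambda\}$, for $0\le m\le M$. Hopf's inequality and (\ref{kato}) give
\[
\mu\Big\{u\le\lambda,\ \sup_{m\le M}R_mh\ge\lambda'\Big\}
\le\frac{\int(h-\lambda)_+d\mu-\int(u-\lambda)_+d\mu}{\lambda'-\lambda}.
\]
The right side is summable over $j$, by telescoping. The same argument applies
to $-h_j$. Finally, choose a finite grid with at least two points between any
$s,t$ such that $d(s,t)>\epsilon$, and sum over pairs of grid points. \qed

\medskip\noindent
PROOF OF THEOREM 4. We may assume that $f\ge0$. We use the following truncation
principle. Suppose that $D_j$ are linear maps from $L^1(\mu)$ to the $L^1$
space of a probability measure, that $\|D_j\|\le2$, and that
$\|D_jw\|_1\le C\beta^j\|w\|_\infty$ for some $\beta<1$. Then
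$\sum\|D_jf\|_1<\infty$. Indeed, split $f$ at height $\beta^{-j/2}$ and note
that $\sum_j\int fI\{f>\beta^{-j/2}\}\,d\mu<\infty$.

Below, $C$ denotes constants that depend only on $r$. For $j\ge1$ let
\[
n_j=r\big\lceil2^{2^j+j/2}\big\rceil,\qquad M_j=n_{j+1}/n_j-1,\qquad
P_j=R_{M_j}(A_{n_j}).
\]
Then $\sqrt{n_{j+1}}/n_j\le C2^{-j/4}$ and $n_j/M_j\le C2^{j/2}$. We show
(a) that $P_j$ produces functions that are nearly invariant under all earlier
stages of the urn, and (b) that $A_{n_j}f$ converges. Then (c) we fill the gaps.

(a) We claim that, outside an event of probability at most $C2^{-j}$,
\begin{equation}\label{smooth}
\frac1n\sum_{b\le n}\|U_bu-u\|_2\le C2^{-j/4}\|w\|_2
\end{equation}
for all $n\le n_j$, all $w\in L^2(\mu)$, and both $u=P_jw$ and $u=P_j^*w$. We
may take $j$ large and $\|w\|_2=1$. Put $\ell_b=\|U_bu-u\|_2$. By
(\ref{energy}), $\sum_{b\le n_j}\ell_b^2\le C2^{j/2}$. For $n\ge2^j$ the claim
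follows from the Cauchy--Schwarz inequality.

Now fix $b\le2^j$. For $j\le s<2^{j-1}$, call $s$ successful if some
$i\in(2\cdot4^s,4^{s+1}]$ has $I_i=b$ and $J_i\in(4^s,2\cdot4^s]$. These events
are independent, and each has probability at least $1-e^{-1/8}>1/9$. By
Hoeffding's inequality and a union bound, outside an event of probability
$C2^{-j}$ every $b\le2^j$ has at least $2^j/20$ successes. Choose one $i$ for
each success. Since the operators are unitary, $\ell_b\le\ell_i+\ell_{J_i}$.
The indices $i$ and $J_i$ so chosen are all distinct and at most $n_j$.
Averaging over them and using Cauchy--Schwarz again, we get
$\ell_b\le C2^{-j/4}$. This proves (\ref{smooth}).

(b) We use a reversed martingale, as in Rota (1962). Independently of the urn
and of each other, choose $Y_0$ with law $\mu$ and $b_j$ uniform on
$\{1,\ldots,n_j\}$. Put $Y_j=X_{b_j}^{-1}Y_{j-1}$ and
$\Pi_j=A_{n_j}\cdots A_{n_1}$, with $\Pi_0=I$. Given the urn, $Y_j$ has law
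$\mu$ and is independent of the $b$'s, and
\[
(\Pi_jf)(Y_j)=\E\big(f(Y_0)\,|\,\mbox{the urn},\,Y_j,b_{j+1},b_{j+2},\ldots\big).
\]
These $\sigma$-fields decrease, so $(\Pi_jf)(Y_j)$ has a finite limit almost
surely.

Consider the three maps that send $w$ to
\begin{gather*}
A_{n_{j+1}}w-P_jA_{n_j}w,\qquad\quad \Pi_{j+1}w-A_{n_{j+1}}w,\\
(P_jA_{n_j}w)(Y_j)-(P_jA_{n_j}w)(Y_0).
\end{gather*}
Each image has $L^1$ norm at most $Cj2^{-j/4}\|w\|_\infty$, where the norm
includes expectation over the urn. For the first map this is Lemma 2. For the
third, apply (\ref{smooth}) to each of the $j$ steps from $Y_0$ to $Y_j$. For
the second, apply Lemma 2 with $v=(\Pi_j-I)w$. It then remains to bound
\[
A_{n_j}P_j(\Pi_j-I)=A_{n_j}\sum_{i\le j}P_j(A_{n_i}-I)\Pi_{i-1},
\]
and $\|P_j(A_{n_i}-I)\|=\|(A_{n_i}^*-I)P_j^*\|\le C2^{-j/4}$ by (\ref{smooth}).
In each case the exceptional event of (a) contributes at most
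$C2^{-j}\|w\|_\infty$.

Put $h_j=A_{n_j}f$ and $u_j=P_jh_j$. By the truncation principle, almost surely
\[
\sum_j\Big(\|h_{j+1}-u_j\|_1+|(\Pi_jf-h_j)(Y_j)|+|u_j(Y_j)-u_j(Y_0)|\Big)
<\infty .
\]
The second term shows that $h_j(Y_j)$ converges. By Lemma 3 with $m=0$ and the
Borel--Cantelli lemma, so does $u_j(Y_j)$. By the third term, so does
$u_j(Y_0)$. The first term now shows that almost surely $h_j$ has a finite
limit $\mu$-almost everywhere.

(c) For large $j$, insert $\lfloor n_j^{3/2}\rfloor$ between $n_j$ and
$n_{j+1}$. After discarding finitely many terms we get a sequence $t_i$ with
$2^i\le t_i<t_{i+1}\le t_i^{3/2}$. For $n=t_i\le N\le t_{i+1}$ the bound in
Lemma 2 is at most $5N^{-1/6}\|v\|_2$. By truncation the errors
\begin{equation}\label{err}
\|A_Nf-R_{N/t_i-1}(A_{t_i})A_{t_i}f\|_1,\qquad t_i<N\le t_{i+1},
\end{equation}
are almost surely summable along $N=t_{i+1}$, and also along
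$N=\lfloor\rho^l\rfloor$ for every rational $\rho>1$. Lemma 3 therefore gives
\[
\sup_{0\le m\le t_{i+1}/t_i-1}
d\big(R_m(A_{t_i})A_{t_i}f,\ A_{t_{i+1}}f\big)\to0
\quad\mbox{almost everywhere}.
\]
Taking $m=0$ and using (b), we see that $A_{t_i}f$ converges almost everywhere.
Taking general $m$ and using (\ref{err}), we see that
$A_{\lfloor\rho^l\rfloor}f$ has the same limit. Since $NA_Nf$ increases with
$N$, letting $\rho\downarrow1$ gives convergence of the whole sequence. The
limit is $Pf$, by Theorem 3 and the density of $L^2$ in $L^1$. \qed

\section{Applications}
\noindent
EXAMPLE 1. Let $G$ be a locally compact second countable group and $p_0$ any
Borel probability on it. Let $H$ be the closed subgroup generated by the
support of $p_0$. For every sequence $k_n$ as in Section 2, the following holds
almost surely.
\begin{quote}\em
If $H$ is compact, then $p_n$ converges weakly to the Haar probability of $H$.
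Otherwise $\sup_{g\in G}p_n(gK)\to0$ for every compact set $K$.
\end{quote}
If $H$ is compact, apply Theorem 3 to left translations on $L^2(H)$. For
continuous $v$, the functions $A_nv(y)=\int v(x^{-1}y)\,p_n(dx)$ converge in
$L^2$ to the Haar integral of $v$. They are equicontinuous, so they converge at
the identity as well. This is the first assertion.

If $H$ is not compact, use left translations on $L^2(G)$. Their matrix
coefficients vanish at infinity, so no nonzero vector is fixed by $H$, and
$P=0$. Let $V$ be a compact neighborhood of the identity, with left Haar
measure $|V|$, and let $v$ be the indicator of $K^{-1}V$. Then
$A_nv\ge p_n(gK)$ on $gV$, so
$\sup_gp_n(gK)\le|V|^{-1/2}\|A_nv\|_2\to0$.

For random walks, results of these two kinds are due to Kawada and It\^o (1940)
and to Jaworski, Rosenblatt and Willis (1996). Unlike convolution powers, the
urn needs no aperiodicity condition.

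\medskip\noindent
EXAMPLE 2. By Theorem 3 and approximation by bounded functions, the averages
almost surely converge to $Pf$ in $L^p$ for all $f\in L^p$, $1\le p<\infty$.
Theorem 4 gives convergence almost everywhere for each $f$ in $L\log L$, and so
for each $f\in L^p$ with $p>1$. The class $L\log L$ also appears in the theorem
of Bufetov (2002) on spherical averages in free groups, which likewise rests on
Rota's idea. That theorem fails in $L^1$ (Tao (2015)). We have not decided
whether Theorem 4 holds in $L^1$.

\medskip\noindent
EXAMPLE 3. If $p$ is the frequency of A, random mating gives
$T(p)=p(1+\sigma p)/(1+\sigma p^2)$. The fixed points are 0 and 1, and
$p<T(p)<1$ between them. Since $T(p)/p\to1$ as $p\to0$, the boundary condition
of Siegmund and Yakir fails. But A1 and A2 hold with $q_0=1$ whenever $p_0>0$.
By Theorem 2, the frequency of the recessive allele tends to one almost surely,
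for any growth of the population.

\begin{center}{REFERENCES}\end{center}
\begin{description}
\item Abrams, A., Landau, H., Landau, Z., Pommersheim, J. and Zaslow, E.
(2007). Random multiplication approaches uniform measure in finite groups,
{\sl J. Theoret. Probab.} {\bf 20}, 107--118.

\item Bufetov, A. I. (2002). Convergence of spherical averages for actions of
free groups, {\sl Ann. of Math.} {\bf 155}, 929--944.

\item Jaworski, W., Rosenblatt, J. and Willis, G. (1996). Concentration
functions in locally compact groups, {\sl Math. Ann.} {\bf 305}, 673--691.

\item Kawada, Y. and It\^o, K. (1940). On the probability distribution on a
compact group I, {\sl Proc. Phys.-Math. Soc. Japan} {\bf 22}, 977--998.

\item Krengel, U. (1985). {\sl Ergodic Theorems}, de Gruyter, Berlin.

\item Pemantle, R. (1991). When are touchpoints limits for generalized P\'olya
urns? {\sl Proc. Amer. Math. Soc.} {\bf 113}, 235--243.

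\item Robbins, H. and Siegmund, D. (1971). A convergence theorem for
non-negative almost supermartingales and some applications, in {\sl Optimizing
Methods in Statistics}, Academic Press, New York, 233--257.

\item Rota, G.-C. (1962). An ``Alternierende Verfahren'' for general positive
operators, {\sl Bull. Amer. Math. Soc.} {\bf 68}, 95--102.

\item Siegmund, D. and Yakir, B. (2005). An urn model of Diaconis,
{\sl Ann. Probab.} {\bf 33}, 2036--2042.

\item Tao, T. (2015). Failure of the $L^1$ pointwise and maximal ergodic
theorems for the free group, {\sl Forum Math. Sigma} {\bf 3}, e27.

\item von Neumann, J. (1951). Eine Spektraltheorie f\"ur allgemeine Operatoren
eines unit\"aren Raumes, {\sl Math. Nachr.} {\bf 4}, 258--281.

\item Yang, L., Hu, J. and Bai, Z. (2024). Revisit of a Diaconis urn model,
{\sl Stochastic Process. Appl.} {\bf 172}, 104352.
\end{description}

\end{document}
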